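# A short proof of the limit theorems for functions of marginal quantiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babu, Bai, Choi and Mangalam proved a strong law, a linear representation and a central limit theorem for the average of a function of marginal order statistics. We give short, self-contained proofs of these results. The statistic is written as an integral, and the integrand is expanded about the variable of integration. The error terms then vanish by dominated convergence, and one integration by parts takes the place of the Bahadur–Kiefer theorem. The central limit theorem is obtained under weaker hypotheses, and a sign in the published representation is corrected.

**Keywords:** Bahadur representation; central limit theorem; integration by parts; marginal quantiles; strong law of large numbers.

## 1. Introduction

Consider random vectors $\mathbf X_\ell=(X_\ell^{(1)},\dots,X_\ell^{(d)})$, $\ell\ge1$, whose $j$th coordinates are i.i.d. with a continuous distribution function $F_j$, for each $j$. Sort each coordinate of the first $n$ vectors separately, obtaining $X^{(j)}_{n:1}\le\dots\le X^{(j)}_{n:n}$. For a Borel function $\phi:\mathbb R^d\to\mathbb R$, put
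$$
T_n=\sum_{i=1}^n\phi\bigl(X^{(1)}_{n:i},\dots,X^{(d)}_{n:i}\bigr).
$$

Babu, Bai, Choi and Mangalam [1] were led to $T_n$ by regression with unpaired data. They proved a strong law and, as their main result, a linear representation with a central limit theorem. Their proof of the latter expands the $i$th summand about the grid point $i/(n+1)$. It then needs a rate of convergence for Riemann sums, the uniform Bahadur–Kiefer theorem, convergence of a singular double sum for the variance, and a Lindeberg condition. We know of no other proof in the same generality.

The proof below needs none of these four ingredients. We write $T_n$ as an integral over $x$ and expand about $x$ itself, so that the linear term comes from a single i.i.d. sequence. The argument borrows from the classical treatment of linear functions of order statistics by Stigler [10] and Shorack [9]. Item (3) of Section 4 discusses these and other sources.

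We keep the notation of [1]. Let $F_j^{-1}(t)=\inf\{x:F_j(x)\ge t\}$ and $U_\ell^{(j)}=F_j(X_\ell^{(j)})$. Each $U^{(j)}_\ell$ is uniform on $(0,1)$, and $X^{(j)}_{n:i}=F_j^{-1}(U^{(j)}_{n:i})$ almost surely. For $\mathbf y\in(0,1)^d$, $0<x<1$ and $\mathbf x=(x,\dots,x)$, set
$$
\psi(\mathbf y)=\phi\bigl(F_1^{-1}(y_1),\dots,F_d^{-1}(y_d)\bigr),\qquad \gamma(x)=\psi(\mathbf x),\qquad \bar\gamma=\int_0^1\gamma(x)\,dx,
$$
$$
\psi_j(x)=\frac{\partial\psi}{\partial y_j}(\mathbf x),\qquad \tilde\psi_{j,k}(x)=\frac{\partial^2\psi}{\partial y_j\,\partial y_k}(\mathbf x),\qquad \mu_{n:i}=\frac{i}{n+1}.
$$
We also write $w(x)=x(1-x)$ and
$$
\rho(\mathbf y,x)=\psi(\mathbf y)-\gamma(x)-\sum_{j=1}^d\psi_j(x)(y_j-x).
$$
The conditions of [1] are as follows.

**(C1)** $\psi$ is continuous at every point of the diagonal of $(0,1)^d$.

**(C2)** For some $K$ and $c_0>0$, the bound $|\psi(\mathbf y)|\le K\bigl(1+\sum_j|\gamma(y_j)|\bigr)$ holds on $(0,c_0)^d\cup(1-c_0,1)^d$.

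**(C3)** For each of the functions $f=w^{3/2}\psi_j^2$ and $f=w^{3/2}|\tilde\psi_{j,k}|$, where $1\le j,k\le d$,
$$
\frac1n\sum_{i=1}^nf(\mu_{n:i})\to\int_0^1f(x)\,dx<\infty .
$$

**(C4)** For every large $m$ there are $K\ge1$ and $\delta>0$ such that
$$
|\rho(\mathbf y,x)|\le K\sum_{j,k=1}^d|(y_j-x)(y_k-x)|\bigl(1+|\tilde\psi_{j,k}(x)|\bigr)
$$
whenever $\sum_j|y_j-x|<\delta$ and $\min_jw(y_j)>w(x)/m$.

Since $\int_0^1w^{-1/2}<\infty$, the Cauchy–Schwarz inequality shows that (C3) implies

**(C3′)** $\int_0^1w^{1/2}|\psi_j|<\infty$ and $\int_0^1w^{3/2}|\tilde\psi_{j,k}|<\infty$ for all $j,k$.

**Theorem 1.1.** *If (C1) and (C2) hold and $\int_0^1|\gamma|<\infty$, then $T_n/n\to\bar\gamma$ almost surely.*

For the main theorem, let $W_{j,\ell}(x)=\mathbf 1\{U^{(j)}_\ell\le x\}-x$ and
$$
Z_{n,\ell}=\frac1n\sum_{i=1}^n\sum_{j=1}^dW_{j,\ell}(i/n)\,\psi_j(\mu_{n:i}),\qquad 
Z_\ell=\sum_{j=1}^d\int_0^1W_{j,\ell}(x)\,\psi_j(x)\,dx .
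$$
Let $G_{j,k}(x,y)=P\bigl(X_1^{(j)}\le F_j^{-1}(x),\,X_1^{(k)}\le F_k^{-1}(y)\bigr)$. This is the distribution function of $(U_1^{(j)},U_1^{(k)})$.

**Theorem 1.2.** *Let the vectors $\mathbf X_\ell$ be i.i.d., and assume (C3) and (C4). Then $\gamma$ is integrable,*
$$
\frac{T_n}{\sqrt n}-\sqrt n\,\bar\gamma=-\frac1{\sqrt n}\sum_{\ell=1}^nZ_{n,\ell}+o_P(1),\tag{1.1}
$$
*and*
$$
\frac{T_n}{\sqrt n}-\sqrt n\,\bar\gamma\ \xrightarrow{\ \mathrm{dist}\ }\ N(0,\sigma^2).\tag{1.2}
$$
*Here $\sigma^2=\lim_n\operatorname{Var}(Z_{n,1})$, and*
$$
\begin{aligned}
\sigma^2={}&2\sum_{j=1}^d\int_0^1\!\!\int_0^yx(1-y)\psi_j(x)\psi_j(y)\,dx\,dy\\
&+2\sum_{j<k}\int_0^1\!\!\int_0^1\bigl(G_{j,k}(x,y)-xy\bigr)\psi_j(x)\psi_k(y)\,dx\,dy .
\end{aligned}\tag{1.3}
$$
*If (C3) is weakened to (C3′), then (1.2) still holds with $\sigma^2$ given by (1.3), and*
$$
\frac{T_n}{\sqrt n}-\sqrt n\,\bar\gamma=-\frac1{\sqrt n}\sum_{\ell=1}^nZ_\ell+o_P(1).\tag{1.4}
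$$

**Corollary 1.1.** *Let the $\mathbf X_\ell$ be i.i.d., and let $\phi_1,\dots,\phi_p$ satisfy (C3′) and (C4). The corresponding left sides of (1.2) converge jointly to a centered normal vector. With $\psi_j(\cdot\,;r)$ denoting the function $\psi_j$ for $\phi_r$, its covariances are*
$$
\sigma_{r,s}=\sum_{j,k=1}^d\int_0^1\!\!\int_0^1\bigl(G_{j,k}(x,y)-xy\bigr)\psi_j(x;r)\psi_k(y;s)\,dx\,dy .
$$

*Proof.* Apply (1.4) to each $\phi_r$ and use the multivariate central limit theorem. The covariances are computed as in (3.5) below. ∎

**Remark 1.1.** Theorem 1.2 of [1] also assumes (C1), (C2) and Riemann integrability of $\gamma$, which we do not need. It is printed with a plus sign on the right of (1.1). Item (1) of Section 4 shows that the sign must be minus. The limit law is unaffected.

**Remark 1.2.** In Theorem 1.1 of [1], $\gamma$ is assumed Riemann integrable. For unbounded $\gamma$ this must mean absolutely integrable, and the proof in [1] uses it in that sense. Indeed, for $d=1$ the statistic $T_n/n$ is the mean of the i.i.d. variables $\gamma(U_\ell^{(1)})$.

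Section 2 introduces the integral form of $T_n$ and proves Theorem 1.1. Section 3 proves Theorem 1.2. Section 4 contains examples and a discussion of earlier work.

## 2. Proof of Theorem 1.1

Both proofs start by turning the sum into an integral. Put $\epsilon_n=1/(2n+2)$. The $n$ cells $[\mu_{n:i}-\epsilon_n,\mu_{n:i}+\epsilon_n)$ partition $I_n=[\epsilon_n,1-\epsilon_n)$. For $x$ in the $i$th cell, define
$$
i_n(x)=i,\qquad x_n=\mu_{n:i},\qquad Q_n^{(j)}(x)=U^{(j)}_{n:i},
$$
and let $\mathbf Q_n=(Q_n^{(1)},\dots,Q_n^{(d)})$. Then, almost surely,
$$
\frac{T_n}{n+1}=\int_{I_n}\psi(\mathbf Q_n(x))\,dx.\tag{2.1}
$$
Since $|i_n(x)/n-x|\le2/n$, the Glivenko–Cantelli theorem gives
$$
\Delta_n:=\max_j\sup_{x\in I_n}|Q_n^{(j)}(x)-x|\to0\quad\text{a.s.}\tag{2.2}
$$

*Proof of Theorem 1.1.* We may take $c_0<1/2$. By (C1) and compactness, $\psi$ is bounded on a neighborhood of $\{\mathbf x:c_0/2\le x\le1-c_0/2\}$. After $K$ is enlarged, the bound in (C2) therefore holds at all points of $(0,1)^d$ within some fixed distance of the diagonal. Define
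$$
f_n=\psi(\mathbf Q_n)\mathbf 1_{I_n},\qquad g_n=K\Bigl(1+\sum_j|\gamma(Q_n^{(j)})|\Bigr)\mathbf 1_{I_n},\qquad g=K(1+d|\gamma|).
$$
By (2.2) and (C1), almost surely, $|f_n|\le g_n$ for large $n$, and $f_n\to\gamma$ and $g_n\to g$ pointwise. Sorting does not change a sum, so the ordinary strong law gives
$$
\int_0^1g_n=\frac K{n+1}\sum_{\ell=1}^n\Bigl(1+\sum_j|\gamma(U_\ell^{(j)})|\Bigr)\to\int_0^1g<\infty\quad\text{a.s.}
$$
Fatou's lemma applied to $g_n\pm f_n$, as in Pratt [7], yields $\int_0^1f_n\to\bar\gamma$. Now use (2.1). ∎

## 3. Proof of Theorem 1.2

Write $\|\cdot\|_2$ for the norm in $L^2(P)$, and note that $\|W_{j,\ell}(x)\|_2=w(x)^{1/2}$. For $0<x<1$, define
$$
R_n^{(j)}(x)=\sqrt n\,\bigl(Q_n^{(j)}(x)-x\bigr)\mathbf 1_{I_n}(x)+\frac1{\sqrt n}\sum_{\ell=1}^nW_{j,\ell}(x).
$$
Inserting the definition of $\rho$ into (2.1) gives
$$
\begin{aligned}
\sqrt n\Bigl(\frac{T_n}{n+1}-\bar\gamma\Bigr)+\frac1{\sqrt n}\sum_{\ell=1}^nZ_\ell
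={}&\sum_{j=1}^d\int_0^1\psi_j(x)R_n^{(j)}(x)\,dx\\
&+\sqrt n\int_{I_n}\rho(\mathbf Q_n(x),x)\,dx-\sqrt n\int_{(0,1)\setminus I_n}\gamma(x)\,dx .
\end{aligned}\tag{3.1}
$$
Lemmas 3.1–3.3 serve to control the three terms on the right. Lemma 3.4 is needed only to replace $Z_\ell$ by $Z_{n,\ell}$.

We record two elementary bounds. For $x\in I_n$ we have $w(x)\ge\epsilon_n/2$, $w(x_n)\ge\epsilon_n$ and $|w(x_n)-w(x)|\le\epsilon_n$. Hence
$$
w(x)\ge\frac1{8n},\qquad \frac{w(x)}2\le w(x_n)\le3w(x).\tag{3.2}
$$
Also, with $B=\sum_{j,k}(1+|\tilde\psi_{j,k}|)$, the inequality in (C4) implies
$$
|\rho(\mathbf y,x)|\le KB(x)\sum_j(y_j-x)^2.\tag{3.3}
$$
Under (C3′), the function $w^{3/2}B$ is integrable.

**Lemma 3.1.** *For $x\in I_n$ we have $nE(Q_n^{(j)}(x)-x)^2\le4w(x)$. For every $x\in(0,1)$,*
$$
\|R_n^{(j)}(x)\|_2\le3w(x)^{1/2}\qquad\text{and}\qquad\|R_n^{(j)}(x)\|_2\to0 .
$$

*Proof.* Drop the index $j$, take $x\in I_n$, and write $i=i_n(x)$ and $Q=U_{n:i}$. This beta variable has mean $x_n$ and variance $w(x_n)/(n+2)$, so
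$$
nE(Q-x)^2=\frac n{n+2}\,w(x_n)+n(x_n-x)^2 .
$$
The right side tends to $w(x)$. It is at most $4w(x)$, by (3.2) and because $n\epsilon_n^2\le\epsilon_n/2\le w(x)$. The bound on $\|R_n(x)\|_2$ follows from the triangle inequality, and it is immediate for $x\notin I_n$.

It remains to compute the cross term in $ER_n(x)^2$. The function $\kappa(u)=\min(u,x)-ux$ vanishes at $0$ and $1$, and $\kappa'(U_\ell)=W_\ell(x)$ almost surely. Fix all observations except $U_\ell=u$. Then $Q=\min(\max(u,a),b)$, where $a$ and $b$ are the $(i-1)$th and $i$th smallest of the other observations, with $a=0$ if $i=1$ and $b=1$ if $i=n$. Thus $Q$ is Lipschitz in $u$, with derivative $\mathbf 1\{Q=u\}$ almost everywhere. Integration by parts in $u$ gives
$$
E[Q\,W_\ell(x)]=-E\bigl[\kappa(Q)\mathbf 1\{Q=U_\ell\}\bigr].
$$
Almost surely, $Q=U_\ell$ for exactly one $\ell$. Summing over $\ell$ and using $EW_\ell(x)=0$, we obtain
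$$
ER_n(x)^2=nE(Q-x)^2+w(x)-2E\kappa(Q).
$$
Since $\kappa$ is Lipschitz and $Q\to x$ in $L^2$, we have $E\kappa(Q)\to\kappa(x)=w(x)$. The right side therefore tends to $0$. ∎

**Lemma 3.2.** *For an integer $r\ge3$, let $A_{r,n}$ be the event that $w(Q_n^{(j)}(x))>w(x)/(2r^2)$ for all $j$ and all $x\in I_n$. Then $P(A_{r,n}^c)\le2de/(r-e)$ for every $n$.*

*Proof.* A union bound over sets of $i$ observations gives
$$
P\bigl(U^{(j)}_{n:i}\le\mu_{n:i}/r\bigr)\le\binom ni\Bigl(\frac i{nr}\Bigr)^i\le\Bigl(\frac er\Bigr)^i .
$$
Sum over $i$ and $j$, and repeat with the variables $1-U_\ell^{(j)}$. Outside an event of probability at most $2de/(r-e)$, we have $U^{(j)}_{n:i}>\mu_{n:i}/r$ and $1-U^{(j)}_{n:i}>(1-\mu_{n:i})/r$ for all $i,j$. Multiply these two inequalities and use (3.2). ∎

**Lemma 3.3.** *Under (C3′) and (C4), $\gamma$ is integrable and $\int_{(0,1)\setminus I_n}|\gamma|=o(n^{-1/2})$.*

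*Proof.* By (3.3), $\gamma$ is differentiable everywhere, with $\gamma'=\sum_j\psi_j$. A function that is differentiable at every point of a compact interval, with integrable derivative, is the integral of that derivative [8, Theorem 7.21]. Hence, as $x\downarrow0$,
$$
\sqrt x\,|\gamma(x)-\gamma(1/2)|\le\int_x^{1/2}\sqrt x\,|\gamma'(y)|\,dy\to0
$$
by dominated convergence, with dominating function $\sqrt y\,|\gamma'(y)|$. The same argument applies at $1$. Thus the continuous function $\gamma$ is $o(w^{-1/2})$ at both endpoints, and both claims follow. ∎

**Lemma 3.4.** *Under (C3) and (C4), $\|Z_{n,1}-Z_1\|_2\to0$.*

*Proof.* We have
$$
\frac n{n+1}Z_{n,1}=\sum_j\int_{I_n}W_{j,1}(i_n(x)/n)\,\psi_j(x_n)\,dx .
$$
By Minkowski's inequality, it suffices to show for each $j$ that $\int_0^1D_n\to0$, where
$$
D_n(x)=\bigl\|W_{j,1}(i_n(x)/n)\,\psi_j(x_n)\mathbf 1_{I_n}(x)-W_{j,1}(x)\,\psi_j(x)\bigr\|_2 .
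$$
From the sums in (C3) we use only that
$$
\sup_n\int_{I_n}w(x_n)^{3/2}\bigl(\psi_j(x_n)^2+B(x_n)\bigr)\,dx<\infty.\tag{3.4}
$$

Let $J=[\eta,1-\eta]$ and $J^c=(0,1)\setminus J$. Since $w(i/n)\le2w(\mu_{n:i})$,
$$
D_n(x)\le(2w(x_n))^{1/2}|\psi_j(x_n)|\mathbf 1_{I_n}(x)+w(x)^{1/2}|\psi_j(x)| .
$$
The Cauchy–Schwarz inequality, with (3.2), (3.4) and (C3), gives $\int_{J^c}D_n\le C(\int_{J^c}w^{-1/2})^{1/2}$, where $C$ does not depend on $n$ or $\eta$. This bound tends to $0$ with $\eta$, so it remains to prove that $\int_JD_n\to0$ for fixed $\eta$.

We have $|W_{j,1}|\le1$ and $\|W_{j,1}(s)-W_{j,1}(t)\|_2^2\le|s-t|$. Hence, for $x\in J$ and large $n$,
$$
D_n(x)\le|\psi_j(x_n)-\psi_j(x)|+(2/n)^{1/2}|\psi_j(x)| .
$$
Let $\mathbf x'$ be $\mathbf x$ with its $j$th coordinate increased by $1/n$, and let $s$ be either $x$ or $x_n$. All coordinates of $\mathbf x$ and $\mathbf x'$ lie within $2/n$ of $s$. So (3.3), with one fixed large $m$, applies for all large $n$ and all $x\in J$, and gives
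$$
\bigl|n(\psi(\mathbf x')-\psi(\mathbf x))-\psi_j(s)\bigr|=n\,|\rho(\mathbf x',s)-\rho(\mathbf x,s)|\le\frac{8dK}{n}B(s).
$$
The difference quotient on the left is the same for both choices of $s$. Therefore
$$
|\psi_j(x_n)-\psi_j(x)|\le\frac{8dK}{n}\bigl(B(x)+B(x_n)\bigr).
$$
On $J$, both $w(x)$ and $w(x_n)$ are bounded away from $0$. Thus $\psi_j$ and $B$ are integrable over $J$, and $\int_JB(x_n)\,dx$ is bounded by (3.4). It follows that $\int_JD_n=O(n^{-1/2})$. ∎

*Proof of Theorem 1.2.* Assume first only (C3′) and (C4). By Minkowski's inequality, the $Z_\ell$ are well defined, with $\|Z_\ell\|_2\le\sum_j\int_0^1w^{1/2}|\psi_j|<\infty$. They are i.i.d. and centered. Since $E|W_{j,1}(x)W_{k,1}(y)|\le(w(x)w(y))^{1/2}$, Fubini's theorem gives
$$
\operatorname{Var}(Z_1)=\sum_{j,k=1}^d\int_0^1\!\!\int_0^1\bigl(G_{j,k}(x,y)-xy\bigr)\psi_j(x)\psi_k(y)\,dx\,dy.\tag{3.5}
$$
This equals (1.3), by symmetry and because $G_{j,j}(x,y)=\min(x,y)$.

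The first term on the right of (3.1) has $L^2$ norm at most
$$
\sum_j\int_0^1|\psi_j(x)|\,\|R_n^{(j)}(x)\|_2\,dx .
$$
This tends to $0$ by Lemma 3.1 and dominated convergence.

Call the second term $S_n$. Fix a large integer $r$, and take $K$ and $\delta$ from (C4) with $m=2r^2$. On the event $A=A_{r,n}\cap\{d\Delta_n<\delta\}$, the bound (3.3) applies to $\mathbf y=\mathbf Q_n(x)$ for every $x\in I_n$. By Lemma 3.1,
$$
E\bigl[|S_n|\mathbf 1_A\bigr]\le4dK\int_{I_n}n^{-1/2}w(x)B(x)\,dx .
$$
The integrand tends to $0$ pointwise and, by (3.2), is at most $\sqrt8\,w^{3/2}B$. So the integral tends to $0$. With (2.2) and Lemma 3.2, we get, for every $t>0$,
$$
\limsup_nP(|S_n|>t)\le\frac{2de}{r-e}.
$$
Letting $r\to\infty$ shows that $S_n=o_P(1)$.

The third term tends to $0$ by Lemma 3.3. Hence the left side of (3.1) is $o_P(1)$. In particular $T_n=O_P(n)$, so replacing $T_n/(n+1)$ by $T_n/n$ changes that side by $O_P(n^{-1/2})$. This proves (1.4), and (1.2) follows from the central limit theorem for the i.i.d. sequence $(Z_\ell)$.

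Finally, assume (C3). For each $n$, the differences $Z_{n,\ell}-Z_\ell$ are i.i.d. and centered, so Lemma 3.4 gives
$$
\Bigl\|\frac1{\sqrt n}\sum_{\ell=1}^n(Z_{n,\ell}-Z_\ell)\Bigr\|_2=\|Z_{n,1}-Z_1\|_2\to0 .
$$
Thus (1.4) implies (1.1), and $\operatorname{Var}(Z_{n,1})\to\operatorname{Var}(Z_1)=\sigma^2$. ∎

## 4. Examples and counterexamples

The first item concerns the sign in (1.1), the second compares (C3) with (C3′), and the third describes related work.

**(1)** Take $d=1$, uniform observations $U_\ell$ and $\phi(u)=u$. Conditions (C1)–(C4) hold. The left side of (1.1) is $n^{-1/2}\sum_\ell(U_\ell-1/2)$, whereas
$$
Z_{n,\ell}=\tfrac12-U_\ell+O(1/n).
$$
With a plus sign in (1.1), the error would be $2n^{-1/2}\sum_\ell(U_\ell-1/2)+o(1)$, which does not tend to $0$ in probability.

**(2)** Take $d=2$, uniform marginals and $\phi(u,v)=g((u+v)/2)$, where $g=w^{-\alpha}$ and $\alpha>0$. As noted in [1, Remark 1.3], (C3) holds only for $\alpha<1/4$. Here
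$$
|g'(x)|=\alpha|1-2x|\,w(x)^{-\alpha-1},\qquad g''=\alpha w^{-\alpha-2}\bigl[(\alpha+1)(1-4w)+2w\bigr],
$$
and the bracket lies between $1/2$ and $\alpha+1$. If $w(y_1)$ and $w(y_2)$ exceed $w(x)/m$, with $m>1$, then concavity gives $w>w(x)/m$ between $x$ and $(y_1+y_2)/2$. Taylor's theorem therefore yields (C4).

Condition (C3′) holds exactly when $\alpha<1/2$, so (1.2) extends to this range. The range cannot be enlarged: when the two coordinates coincide, $T_n=\sum_\ell g(U_\ell)$, and $g(U_1)$ is not square integrable for $\alpha\ge1/2$.

**(3)** Approximating a linear function of order statistics in mean square by an i.i.d. sum goes back to Stigler [10]. Writing such a statistic as an integral, and using dominated convergence with linear bounds in probability, is the method of Shorack [9]. Lemma 3.1 is a mean-square form of Bahadur's representation [2], and Duttweiler found the exact mean-square error in "The mean-square error of Bahadur's order-statistic approximation" (*Ann. Statist.* **1** (1973) 446–453). Lemma 3.2 is a standard bound, and a version of it is Lemma 3.4 of [1]. We claim no novelty for these two statements. The two-point estimate for $\psi_j$ in Lemma 3.4 above has the form of Hajłasz's inequality [6].

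The weight $w^{1/2}$ in (C3′) is familiar from the $L^1$ theory of quantile processes; see Csörgő, Horváth and Shao [5] and Beare and Kaji [3]. For $d=2$, Berthet, Fort and Klein [4] prove a central limit theorem for $T_n$ when $\phi$ is a transport cost, using Brownian approximation and different regularity and tail conditions. None of these results is used above. Our contribution is the direct route from (C4) to the decomposition (3.1), with the triangular array of [1] recovered afterwards by an $L^2$ approximation.

## References

[1] Babu, G.J., Bai, Z., Choi, K.P. and Mangalam, V. (2011). Limit theorems for functions of marginal quantiles. *Bernoulli* **17** 671–686. arXiv:1104.4396.

[2] Bahadur, R.R. (1966). A note on quantiles in large samples. *Ann. Math. Statist.* **37** 577–580.

[3] Beare, B.K. and Kaji, T. (2026). A necessary and sufficient condition for convergence in distribution of the quantile process in $L^1(0,1)$. Accepted in *Bernoulli*. arXiv:2502.01254.

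[4] Berthet, P., Fort, J.-C. and Klein, T. (2017). A central limit theorem for Wasserstein type distances between two different laws. arXiv:1710.09763.

[5] Csörgő, M., Horváth, L. and Shao, Q.-M. (1993). Convergence of integrals of uniform empirical and quantile processes. *Stochastic Process. Appl.* **45** 283–294.

[6] Hajłasz, P. (1996). Sobolev spaces on an arbitrary metric space. *Potential Anal.* **5** 403–415.

[7] Pratt, J.W. (1960). On interchanging limits and integrals. *Ann. Math. Statist.* **31** 74–77.

[8] Rudin, W. (1987). *Real and Complex Analysis*, 3rd ed. New York: McGraw-Hill.

[9] Shorack, G.R. (1972). Functions of order statistics. *Ann. Math. Statist.* **43** 412–427.

[10] Stigler, S.M. (1969). Linear functions of order statistics. *Ann. Math. Statist.* **40** 770–788.
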